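\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title{Resolutions of the operads of deformation maps of Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang, Sheng and Tang described the deformation maps of a quasi-twilled Lie algebra as Maurer-Cartan elements. When the bracket varies together with the map, their equation defines a differential graded operad. We prove that this operad is a cofibrant resolution for deformation maps of both types. The same holds for deformation maps of matched pairs, twisted and relative Rota-Baxter operators, and crossed homomorphisms. For operators on a single Lie algebra, every finite-dimensional commutative algebra $A$ with a hyperplane $N$ defines a system of operator identities. We show that the corresponding operad is a resolution if and only if $\bigcap_nA^n$ is not a proper subspace of $N$. This criterion contains the recently settled case of Rota-Baxter Lie algebras and gives the minimal model for Reynolds Lie algebras.
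\end{abstract}

\subjclass[2020]{17B38, 17B56, 18M70}
\keywords{quasi-twilled Lie algebra, deformation map, Reynolds operator, Rota-Baxter operator, minimal model, simultaneous deformation}

\maketitle
\tableofcontents

\section{Introduction}

Writing an algebraic structure as a Maurer-Cartan element of an $L_\infty$-algebra provides it with a cohomology and a homotopy version. Neither is determined by the structure alone, since many inequivalent $L_\infty$-algebras have the same Maurer-Cartan elements. The canonical choice is the one that comes from a cofibrant resolution of the governing operad \cite{LV,MV}. To show that a given controlling algebra is canonical, one has to prove that it accounts for all relations among the defining identities, all relations among those, and so on.

Jiang, Sheng and Tang \cite{JST} introduced deformation maps of types I and II of a quasi-twilled Lie algebra. These include modified $r$-matrices, crossed homomorphisms, relative and twisted Rota-Baxter operators, and Reynolds operators. Their main theorems use Voronov's derived brackets \cite{Vo} to construct a controlling algebra for the map, the bracket being fixed. They left simultaneous deformations for later work. Maurer-Cartan descriptions of simultaneous deformations follow from the method of Fr\'egier and Zambon \cite{FZ}. They have been written down for relative Rota-Baxter operators \cite{LST}, for deformation maps of associative and Leibniz algebras \cite{DM,DMM}, and for extended Rota-Baxter Lie algebras \cite{Ya}.

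Resolutions have been obtained one identity at a time. Morphisms and derivations are covered by \cite{Ma,DL}. Following the work of Dotsenko and Khoroshkin \cite{DK}, minimal models were found for Rota-Baxter and differential associative algebras \cite{WZ,CGWZ} and for Nijenhuis Lie algebras \cite{SWZZ}. The result closest to ours is the minimal model for Rota-Baxter Lie algebras of arbitrary weight, obtained in 2026 by Chen, Wang and Zhou \cite{CWZ} with algebraic Morse theory. Wang and Zhou \cite[Introduction]{WZ} asked for a general approach to algebras with operators. They also posed, as work in progress, the problem for the relative Rota-Baxter Lie algebras of \cite{LST}. The corresponding programme for differential Lie algebras and crossed homomorphisms is set out in \cite{LQYZ}.

We solve the resolution problem for every operator considered in \cite{JST}, and we determine exactly when it has a positive answer in a much larger family. To each \emph{type} $\tau$ of deformation map we attach the operad $\cP_\tau$ of pairs (bracket, map), and the dg operad $\cQ_\tau$ defined by the Maurer-Cartan equation. There are ten \emph{relative} types, in which the map goes between two spaces. An \emph{absolute} type describes operators on one Lie algebra, and is given by a finite-dimensional commutative algebra $A$ and a hyperplane $N\subset A$.

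\begin{thm}\label{main}
Let the ground field have characteristic zero.
\begin{enumerate}
\item[(a)] For every relative type, $\cQ_\tau\to\cP_\tau$ is a cofibrant resolution. In particular, this holds for quasi-twilled Lie algebras with a deformation map of type I or of type II.
\item[(b)] For an absolute type $\tau=(A,N)$, the map $\cQ_\tau\to\cP_\tau$ is a cofibrant resolution if and only if $A^\infty=\bigcap_nA^n$ is not a proper subspace of $N$.
\end{enumerate}
\end{thm}

In the positive cases, the simultaneous controlling algebra therefore computes Andr\'e-Quillen cohomology, and every homotopy deformation map can be made strict. In the negative cases strictification fails.

Rota-Baxter Lie algebras correspond to $A=\K[t]/(t^2-\lambda t)$ and $N=\K1$. Modified $r$-matrices and extended Rota-Baxter operators reduce to this case by an affine substitution over a quadratic extension, so we do not count them as new. To our knowledge, the new results include the criterion in (b) and the cases of general deformation maps, matched pairs, twisted Rota-Baxter operators and Reynolds operators. Part (a) also settles the problem on relative Rota-Baxter Lie algebras mentioned above. Nijenhuis operators are outside our framework.

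The proofs use neither Gr\"obner bases of operads nor Morse matchings. We show, by induction on the arity, that suitable Lie algebras underlying a free algebra are free. Their Chevalley-Eilenberg homology then controls the next arity.

Section \ref{sec:types} defines the types and the operads, and collects the homological tools. Section \ref{sec:rel} proves part (a). Section \ref{sec:abs} constructs explicit bases for absolute types and proves part (b).

\section{Types of deformation maps and their operads}\label{sec:types}

This section fixes the setting and gives the examples. Throughout, $\K$ is a field of characteristic zero, gradings are homological, and $s$ is the suspension. A complex is {\bf discrete} if its homology is concentrated in degree $0$.

\subsection{Relative and absolute types}

\begin{defi}
Let $G$ be a Lie algebra with a vector space decomposition $G=V_0\oplus V_1$. A {\bf deformation map} is a linear map $R:V_0\to V_1$ whose graph is a subalgebra.
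\end{defi}

One obtains the maps of type I of \cite{JST} when $V_1$ is a subalgebra, and those of type II when $V_0$ is a subalgebra.

A component of a multilinear operation on $G$ has {\bf profile} $(p,q;c)$ if it has $p$ inputs in $V_0$, $q$ inputs in $V_1$, and output in $V_c$. We always take $p+q\ge2$.

\begin{defi}
A {\bf relative type} $\tau$ is one of the following sets of profiles.
\begin{center}\small
\begin{tabular}{rll}
1&all profiles&arbitrary decompositions\\
2&all except $(0,q;0)$&deformation maps of type I\\
3&all except $(p,0;1)$&deformation maps of type II\\
4&all except $(0,q;0)$ and $(p,0;1)$&deformation maps of matched pairs\\
5&$(0,q;1)$, $(1,q;0)$, $(0,q;0)$&twisted Rota-Baxter operators\\
6&$(0,q;1)$, $(1,q;0)$&relative Rota-Baxter operators, weight $0$\\
7&$(0,q;1)$, and $(p,q;0)$ with $p\ge1$&relative Rota-Baxter operators, weight $1$\\
8&$(p,0;0)$, and $(p,q;1)$ with $q\ge1$&crossed homomorphisms, weight $1$\\
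9&$(p,0;0)$, $(p,1;1)$&derivations into a module\\
10&$(p,0;0)$, $(0,q;1)$&homomorphisms
\end{tabular}
\end{center}
The two-coloured operad $\cP_\tau$ governs Lie brackets on $V_0\oplus V_1$ whose nonzero components have profiles in $\tau$, together with a deformation map.
\end{defi}

Each of these sets is closed under composition of operations. Any nonzero weight reduces to weight $1$ by rescaling a bracket.

\begin{defi}
An {\bf absolute type} is a pair $\tau=(A,N)$. Here $A$ is a commutative associative algebra, not necessarily unital, of finite dimension $r+1\ge2$, and $N$ is a subspace of dimension $r$. Choose a basis $e_0,\dots,e_r$ of $A$ with $e_1,\dots,e_r\in N$, and let $e^0,\dots,e^r$ be the dual basis. The operad $\cP_\tau$ governs Lie algebras $V$ with a deformation map for
\begin{equation}\label{eq:abs}
G=V\otimes A,\qquad V_0=V\otimes e_0\cong V,\qquad V_1=V\otimes N.
\end{equation}
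\end{defi}

Thus $R=\sum_{\alpha=1}^rR^\alpha\otimes e_\alpha$ is a family of $r$ operators on $V$.

\begin{ex}\label{ex:two}
Let $r=1$ and $e_ie_j=a_{i+j}e_0+b_{i+j}e_1$. The identity for $R$ is
\begin{multline*}
b_0[x,y]+b_1([Rx,y]+[x,Ry])+b_2[Rx,Ry]\\
=R\big(a_0[x,y]+a_1([Rx,y]+[x,Ry])+a_2[Rx,Ry]\big).
\end{multline*}
\begin{enumerate}
\item[(i)] $A=\K[t]/(t^2-\lambda t-\kappa)$ with $(e_0,e_1)=(t,1)$ gives extended Rota-Baxter operators. These are Rota-Baxter operators if $\kappa=0$, and modified $r$-matrices if $\lambda=0$.
\item[(ii)] $A=\K[t]/(t^2-\lambda t)$ with $(e_0,e_1)=(1,t)$ gives differential operators of weight $\lambda$.
\item[(iii)] $A=\K[t]/(t^2)$ with $(e_0,e_1)=(t,1+t)$ gives Reynolds operators \cite{Das}, in the sign convention of \cite{JST}:
\[[Rx,Ry]=R\big([Rx,y]+[x,Ry]+[Rx,Ry]\big).\]
\item[(iv)] $A=t\K[t]/(t^3)$ with $(e_0,e_1)=(t^2,t)$ gives the identity $R[Rx,Ry]=0$.
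\end{enumerate}
\end{ex}

\subsection{The controlling operad}

For a complex $V$, put $C(V)=\bigoplus_{n\ge1}S^n(sV)$. The space $\Hom(C(V),sV)$ of coderivations carries the insertion product $\circ$, its commutator (the Nijenhuis-Richardson bracket), and the differential $\partial$ induced by that of $V$. An $L_\infty$-structure is an element $l=\sum_{n\ge2}l_n$ of degree $-1$ such that
\begin{equation}\label{eq:l}
\partial l=-\tfrac12[l,l].
\end{equation}
It makes $C(V)$ into the Chevalley-Eilenberg complex.

Let $l$ be an $L_\infty$-structure on a direct sum of complexes $G=V_0\oplus V_1$. The subspace $F=\Hom(C(V_0),sV_1)$ of $\Hom(C(G),sG)$ is an abelian subalgebra, and the kernel of the projection $P$ onto $F$ is a subalgebra. For $R=\sum_{n\ge1}R_n\in F$ of degree $0$, put $\varphi=\id+R:C(V_0)\to sG$, where $\id$ is the projection onto $sV_0$. Define
\[
b(v_1,\dots,v_n)=\sum_{k\ge2}\ \sum_{\{J_1,\dots,J_k\}}\pm\, l_k\big(\varphi(v_{J_1}),\dots,\varphi(v_{J_k})\big),\qquad l^R=\pr_0\,b.
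\]
The inner sum is over partitions of $\{1,\dots,n\}$, with Koszul signs. The coderivation $e^{[\cdot,R]}l$ is the conjugate of $l$ by the coalgebra automorphism $e^R$. Its restriction to $C(V_0)$ has components $l^R$ and $\pr_1b-R\circ l^R$. We call $R$ a {\bf homotopy deformation map} if
\begin{equation}\label{eq:R}
\partial R=-P(e^{[\cdot,R]}l)=R\circ l^R-\pr_1\,b.
\end{equation}
For an ordinary quasi-twilled Lie algebra, this is the Maurer-Cartan equation of \cite[Sections 3.2 and 4.2]{JST}.

\begin{defi}
The graded operad $\cQ_\tau$ is freely generated by operations $l_n$ of degree $n-2$ ($n\ge2$) and $R_n$ of degree $n-1$ ($n\ge1$), with the symmetries above.
\begin{itemize}
\item For a relative type, $l_n$ stands for its components with profiles in $\tau$.
\item For an absolute type, the generators are operations $l_n,R_n^1,\dots,R_n^r$ on $V$. We use \eqref{eq:abs}, and extend $l_n$ to $V\otimes A$ by multiplying the factors in $A$.
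\end{itemize}
The derivation $d$ of $\cQ_\tau$ is given on generators by the right-hand sides of \eqref{eq:l} and \eqref{eq:R}. We write $\cO_\tau$ for the suboperad generated by the $l_n$.
\end{defi}

Replacing $e_0$ by $ce_0+\nu$, with $c\ne0$ and $\nu\in N$, replaces $R_1$ by $cR_1-\id\otimes\nu$ and $R_n$ by $c^nR_n$ for $n\geq2$. So $\cQ_{(A,N)}$ does not depend on the basis, up to isomorphism. The next lemma is the usual gauge computation.

\begin{lem}\label{lem:gauge}
We have $d^2=0$. Moreover, $l'=e^{[\cdot,R]}l+dR$ is an $L_\infty$-structure on $G$ that restricts to $l^R$ on $V_0$.
\end{lem}
\begin{proof}
We compute with coderivations whose coefficients lie in $\cQ_\tau$. The Jacobi identity gives $d^2l=0$. Put $m=e^{[\cdot,R]}l$. Since $F$ is abelian, $dm=-\frac12[m,m]-[dR,m]$. Hence
\[dl'+\tfrac12[l',l']=d^2R.\]
As $l'=m-Pm$, the left side lies in $\ker P$. The right side lies in $F$, so both vanish. Finally, $Pl'=0$ says that $l'$ restricts to $V_0$, and the restriction is $l^R$.
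\end{proof}

The generators of degree $1$ are $l_3$ and $R_2$. Their differentials are the defining relations of $\cP_\tau$, so $H_0(\cQ_\tau)=\cP_\tau$. The differential of a generator involves only generators of lower degree, so $\cQ_\tau$ is cofibrant. Thus \emph{$\cQ_\tau\to\cP_\tau$ is a cofibrant resolution exactly when $\cQ_\tau$ is discrete}. It is then a minimal model if $d$ is decomposable, that is, if $Pl=0$.

Let $\mathfrak l$ be the graded Lie algebra of cochains of the kind allowed for $l$. Polarizing \eqref{eq:l} and \eqref{eq:R} gives the $L_\infty$-algebra attached to $\cQ_\tau$. It is $\mathfrak l[1]\oplus F$, with the brackets of \cite{Vo,FZ}:
\[
\{f,g\}=(-1)^{|f|}[f,g],\qquad \{f,a_1,\dots,a_k\}=P[\cdots[f,a_1],\dots,a_k],
\]
where $f,g\in\mathfrak l$, $a_i\in F$ and $k\ge0$. We call it the {\bf simultaneous controlling algebra}. Fixing $f$ to be a Lie bracket recovers the controlling algebras of \cite{JST} on $F$.

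\begin{pro}\label{pro:cons}
The operad $\cQ_\tau$ is discrete if and only if every $\cQ_\tau$-algebra is connected to a dg $\cP_\tau$-algebra by a zigzag of quasi-isomorphisms. In that case, the simultaneous controlling algebra twisted by a $\cP_\tau$-algebra $V$ computes, up to a shift, the Andr\'e-Quillen cohomology of $\cP_\tau$ with coefficients in $\End_V$.
\end{pro}
\begin{proof}
In characteristic zero, a quasi-isomorphism of dg operads with the same colours induces a Quillen equivalence between their categories of algebras \cite{Hi}. This gives the zigzag. Conversely, $H_{>0}(\cQ_\tau)$ acts by zero on the homology of a dg $\cP_\tau$-algebra. It acts faithfully on the homology of the free $\cQ_\tau$-algebra on infinitely many generators of each colour. So it vanishes if that algebra admits a zigzag.

The twisted complex is the complex of derivations $\cQ_\tau\to\End_V$. For a cofibrant resolution, this complex computes Andr\'e-Quillen cohomology by definition \cite{MV}.
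\end{proof}

\subsection{Multilinear $L_\infty$-algebras}

A {\bf multilinear space} is a family of complexes $V(J)$, in non-negative degrees, indexed by the nonempty finite sets $J\subset\mathbb N$. Elements of $V(J)$ have {\bf support} $J$. The tensor product is
\[(V\otimes W)(J)=\bigoplus_{J=J'\sqcup J''}V(J')\otimes W(J'').\]
These are multigraded spaces in which the components with a repeated index are discarded, so the standard facts about positively graded algebras apply. From now on, algebras are multilinear unless stated otherwise. A property holds {\bf below $J$} if it holds on all nonempty proper subsets of $J$.

Let $I$ have one generator $x_j$ of degree $0$ and support $\{j\}$ for each $j$ (and each colour). An operad is discrete if and only if its free algebra on $I$ is discrete.

We use the following standard facts; see \cite{LV}.
\begin{enumerate}
\item[(F1)] The map of operads $L_\infty\to\Lie$ is a quasi-isomorphism.
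\item[(F2)] Let $\mathfrak f=\Lie(U)$ be a free Lie algebra and $M$ a module. The inclusion of $U\otimes M$ in the truncated Chevalley-Eilenberg complex $\wedge^{\ge1}\mathfrak f\otimes M$ is a quasi-isomorphism. This holds because the augmentation ideal of the tensor algebra $T(U)$ is the free module on $U$. Conversely, a positively graded Lie algebra with $H_2=0$ is free.
\end{enumerate}
We also use the following consequence of the K\"unneth formula without comment. Suppose a complex is built functorially from an algebra $V$, and has a finite filtration whose quotients are sums of tensor products of components of $V$. If the components that occur are discrete, then $V$ may be replaced by $H_0(V)$.

For an $L_\infty$-algebra $V$, put $E(V)=s^{-2}(C(V)/sV)$. The complex $E(V)(J)$ depends only on $V$ below $J$. By \eqref{eq:l}, the brackets define a chain map $l:E(V)\to V$. We denote its cokernel by $Z(V)$. We call $V$ {\bf quasi-free} if this map is injective. In that case any graded complement of its image generates $V$ freely under the $l_n$.

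\begin{lem}\label{lem:free}
Let $V$ be an $L_\infty$-algebra.
\begin{enumerate}
\item[(i)] Suppose that below $J$ the algebra $V$ is discrete and $H_0(V)=\Lie(U)$. Then $E(V)(J)$ is discrete, and the bracket identifies its homology with $\Lie_{\ge2}(U)(J)$.
\item[(ii)] Suppose that $V$ is quasi-free and that $Z(V)$ is discrete below $J$. Then below $J$ the algebra $V$ is discrete, and $H_0(V)$ is freely generated by any lift of $H_0(Z(V))$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), replace $V$ by $\mathfrak f=\Lie(U)$. By (F2), the homology of $C(\mathfrak f)$ is $sU$. Now apply the long exact sequence of $s\mathfrak f\subset C(\mathfrak f)$.

For (ii), filter $V$ by the number of generators. The associated graded is the free $L_\infty$-algebra on the complex $Z(V)$. By (F1), its homology is $\Lie(H(Z(V)))$. Both assertions follow.
\end{proof}

\begin{lem}\label{lem:module}
Let $\g$ be an $L_\infty$-algebra that is discrete below $J$, and let $X$ have degree $0$. Then the one-sided cobar constructions
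\[T(s^{-1}C(\g))\otimes X\qquad\text{and}\qquad T(s^{-1}C(\g))\otimes E(\g)\]
are discrete on $J$. Here $X$ is a trivial comodule, and $E(\g)$ has the unshuffle coaction.
\end{lem}
\begin{proof}
Only components of $\g$ below $J$ occur, so we may assume that $\g$ has degree $0$. After filtering by the number of factors from $\g$, we may assume that $\g$ is abelian. Then $T(s^{-1}C(\g))\to S(\g)$ is a quasi-isomorphism. The first complex becomes $S(\g)\otimes X$. The second becomes the truncated Koszul complex $S(\g)\otimes\wedge^{\ge2}\g$, with $\wedge^2$ in degree $0$. Both are discrete.
\end{proof}

\begin{lem}\label{lem:abelian}
Let $B$ be a finite-dimensional unital commutative algebra. Let $X$ have degree $0$, and let $W$ be discrete on all subsets of $J$. Let $\Gamma$ be the quasi-free $L_\infty$-algebra generated by $X$ and by the coefficients of a map $R:C(W)\to s\Gamma\otimes B$, with differential
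\[\partial R=-\sum_{k\ge2}\frac1{k!}l_k(R,\dots,R).\]
Here the arguments are distributed among the copies of $R$ by unshuffles. Then $\Gamma(J)$ is discrete.
\end{lem}
\begin{proof}
Filter by the number of generators. By (F1), we may replace $W$ by $H_0(W)$, and $\Gamma$ by the dg Lie algebra with the same generators. By the Poincar\'e-Birkhoff-Witt theorem, this is a direct summand of its enveloping algebra as a complex. The enveloping algebra is the cobar construction of the coalgebra $\K\oplus sX\oplus(B^*\otimes C(W))$.

It suffices to treat ordinary finite-dimensional spaces $X$ and $W$, and then to take multigraded parts and unions. Put $S=\K\oplus tB[t]$. The dual algebra is the fibre product over $\K$ of the square-zero algebra $\K\oplus X^*$ and the Segre product $\bigoplus_nS_n\otimes\wedge^nW^*$.

Fibre products over $\K$ and Segre products preserve Koszulness. Also, an algebra is Koszul if its quotient by a central non-zero-divisor of weight one is Koszul. For these facts see \cite{BF,PP}. The quotient $S/tS=\K\oplus t(B/\K1)$ is square-zero, so $S$ is Koszul. Hence the dual algebra is Koszul. A cobar generator of weight $n$ has degree $n-1$, so Koszulness says exactly that the cobar construction is discrete.
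\end{proof}

\section{Resolutions for relative types}\label{sec:rel}

Throughout this section $\tau$ is a relative type. We first study the brackets alone, and then add the deformation map.

\subsection{Free algebras without the deformation map}

\begin{pro}\label{pro:O}
Let $\tau\in\{3,4,7,8,9,10\}$. Let $G=V_0\oplus V_1$ be the free $\cO_\tau$-algebra on a multilinear space $X_0\oplus X_1$ of degree $0$. Then $G$ is discrete, and $H_0(V_0)$ is a free Lie algebra.
\end{pro}
\begin{proof}
In all these types $V_0$ is a quasi-free $L_\infty$-subalgebra of $G$. The decompositions below come from sorting trees by their root vertex.

\emph{Type 9.} Here $V_0$ is the free $L_\infty$-algebra on $X_0$, and $V_1=T(s^{-1}C(V_0))\otimes X_1$. Apply (F1) and Lemma \ref{lem:module}.

\emph{Type 3.} Put $M=E(G)/E(V_0)$. The chain maps $\pr_0l$ and $\pr_1l$ give isomorphisms
\[Z(V_0)\cong X_0\oplus M,\qquad V_1\cong X_1\oplus M.\]
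For inputs not all in $V_0$, replace the pair of root operations $(\pr_0l,\pr_1l)$ by the pair $(\pr_0l,l)$. This shows that $G$ is quasi-free and that $Z(G)=Z(V_0)\oplus X_1$.

Suppose that $M$ is discrete below $J$. By Lemma \ref{lem:free}(ii), $V_0$ and $G$ are discrete below $J$. Their homologies there are $\Lie(U)$ and $\Lie(U\oplus X_1)$, for a lift $U$ of $H_0(Z(V_0))$. By Lemma \ref{lem:free}(i), $E(V_0)(J)$ and $E(G)(J)$ are discrete. The map between their homologies is the injection
\[\Lie_{\ge2}(U)(J)\longrightarrow\Lie_{\ge2}(U\oplus X_1)(J).\]
So $M(J)$ is discrete. By induction $M$ is discrete, and Lemma \ref{lem:free}(ii) concludes.

\emph{Types 4, 7, 8 and 10.} Now both $V_0$ and $V_1$ are quasi-free subalgebras. Put
\[M=E(G)/(E(V_0)+E(V_1)).\]
Then $Z(V_c)=X_c\oplus M$ if $(1,1;c)\in\tau$, and $Z(V_c)=X_c$ otherwise. Write $\g_c=H_0(V_c)$. Let $U_c\subset\g_c$ be the smallest subspaces with $X_c\subset U_c$ and $\pr_c[U_0,U_1]\subset U_c$. We prove by induction that $V_c$ is discrete and $\g_c=\Lie(U_c)$.

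Assume this below $J$. Up to a shift by two, $M(J)$ is quasi-isomorphic to the $J$-component of the double complex
\[\bigoplus_{p,q\ge1}\wedge^p\g_0\otimes\wedge^q\g_1.\]
One differential is that of $\g_0$ with coefficients in $\wedge^q\g_1$, and the other is that of $\g_1$ with coefficients in $\wedge^p\g_0$. Below $J$, the space $U_0$ is a $\g_1$-submodule of $\g_0$, because $U_1$ generates $\g_1$. Thus, on $J$, we have subcomplexes
\[U_0\otimes U_1\ \subset\ U_0\otimes\wedge^{\ge1}\g_1\ \subset\ \wedge^{\ge1}\g_0\otimes\wedge^{\ge1}\g_1.\]
The first inclusion is a quasi-isomorphism by (F2) for $\g_1$. The second is a quasi-isomorphism by (F2) for $\g_0$, applied for each $q$. So $M(J)$ is discrete, with homology $(U_0\otimes U_1)(J)$. Therefore $Z(V_c)(J)$ is discrete, and $U_c(J)$ is a lift of its homology. Lemma \ref{lem:free}(ii), whose proof applies equally on all subsets of $J$, completes the induction.
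\end{proof}

\subsection{The resolution theorem}

\begin{thm}\label{thm:rel}
The operad $\cQ_\tau$ is discrete for every relative type $\tau$.
\end{thm}
\begin{proof}
Consider the free $\cQ_\tau$-algebra on $I$. Its components are finite-dimensional, since $R_1$ cannot be composed with itself. So all filtrations below are finite. For a tree, let $\nu$ be the number of $R$-vertices. Let $\sigma$ be the sum, over the $R$-vertices, of the number of leaves above the vertex. Differentiating an $l$-vertex changes neither number.

\emph{Types 3, 4, 7, 8, 9 and 10.} No profile $(p,0;1)$ is allowed, so every term of \eqref{eq:R} contains an $R$. The terms with at least two $R$'s increase $\nu$. The terms of $\pr_1b$ with exactly one $R$ preserve $\nu$ and decrease $\sigma$. The remaining terms form $R\circ l|_{V_0}$, and preserve both numbers.

Filter lexicographically by $(\nu,-\sigma)$, and let $V_0\oplus V_1$ be the associated graded. It is the free $\cO_\tau$-algebra on the complex $I\oplus W$, where $W=s^{-1}C(V_0)$ has colour $1$ and carries the Chevalley-Eilenberg differential of $l|_{V_0}$.

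Suppose that $W$ is discrete below $J$. On the subsets of $J$, including $J$ itself, the algebra $V_0$ involves only the components of $W$ below $J$. By Proposition \ref{pro:O}, it is discrete on these sets, and its homology agrees there with a free Lie algebra. By (F2), $W(J)$ is discrete. Hence $W$ is discrete by induction. Proposition \ref{pro:O} now shows that $V_0\oplus V_1$ is discrete.

\emph{Types 5 and 6.} No profile $(p,0;0)$ is allowed, so every term of $l^R$ contains an $R$. Thus $R\circ l^R$ increases $\sigma$. On the other hand, $\pr_1b=\sum_k\frac1{k!}l_k(R,\dots,R)$ preserves $\sigma$.

Let $V_0\oplus V_1$ be the associated graded for $\sigma$, and write $I=I_0\oplus I_1$ according to colour. Then $V_1$ is the algebra $\Gamma$ of Lemma \ref{lem:abelian}, with $B=\K$, $X=I_1$ and $W=V_0$. Moreover,
\[V_0=T(s^{-1}C(V_1))\otimes\big(I_0\oplus E(V_1)\big)\]
with the cobar differential, where the summand $E(V_1)$ is omitted in type 6. Suppose that $V_0$ and $V_1$ are discrete below $J$. Then $V_0(J)$ is discrete by Lemma \ref{lem:module}, and so $V_1(J)$ is discrete by Lemma \ref{lem:abelian}.

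\emph{Types 1 and 2.} We use a homotopy version of the twisting in \cite[Section 3.1]{JST}. Let $\tau'$ be type 3 or type 4, respectively. The structure $l'$ of Lemma \ref{lem:gauge} preserves $V_0$. It preserves $V_1$ if and only if $l$ does, because $e^R$ is the identity on $C(V_1)$ and $dR$ vanishes there. Conversely, $l=e^{-[\cdot,R]}l'-dR$.

These mutually inverse substitutions identify $\cQ_\tau$ with the coproduct of $\cO_{\tau'}$ and the free operad on the complex spanned by $R_1$ and by $R_n,dR_n$ for $n\ge2$. This complex is discrete, and so is $\cO_{\tau'}$ by Proposition \ref{pro:O}. The coproduct is a direct sum, over trees, of tensor products of their components. Hence it is discrete.
\end{proof}

\begin{cor}
The conclusions of Proposition \ref{pro:cons} hold for all relative types. For types 3--10, $\cQ_\tau$ is the minimal model of $\cP_\tau$. In particular, the homotopy relative Rota-Baxter Lie algebras of \cite{LST}, which are the algebras of type 6, are the algebras over the minimal model.
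\end{cor}
\begin{proof}
Apply Theorem \ref{thm:rel}, and note that $Pl=0$ in types 3--10.
\end{proof}

\section{Resolutions for absolute types}\label{sec:abs}

Throughout this section $\tau=(A,N)$ is an absolute type, and $\xi=e^0$, so that $N=\ker\xi$. Let $\mathbb T=\K\langle R^1,\dots,R^r\rangle$ be the free associative algebra, with augmentation ideal $\mathbb T_+$. The operators can now be iterated, and the filtrations of Section \ref{sec:rel} are no longer finite. Instead, we construct a candidate for the free algebra explicitly.

\subsection{Bases of free algebras}

\begin{lem}\label{lem:a}
Suppose that $A^\infty\not\subset N$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $N$ is an ideal and $\xi(e_0^2)\ne0$;
\item[(ii)] there is $a\in N$ such that $\xi(a^kA)\ne0$ for all $k\ge1$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\bar A$ be the quotient of $A$ by the largest ideal contained in $N$. It is not nilpotent. If some $a\in N$ is not nilpotent in $\bar A$, then the ideal $a^kA$ has nonzero image in $\bar A$. So it is not contained in $N$, and (ii) holds.

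Otherwise, the image of $N$ lies in the nilradical of $\bar A$. The nilradical is a proper ideal and the image is a hyperplane, so they are equal. Then $N$ is an ideal and $A/N$ is not nilpotent, which is (i).
\end{proof}

\begin{pro}\label{pro:basis}
Suppose that $A^\infty\not\subset N$. There exist a free Lie algebra $L=\Lie(Y)$, a subspace $U'\subset[L,L]$, and a $\cP_\tau$-algebra structure on $L$ with the following properties.
\begin{enumerate}
\item[(i)] $Y=(\mathbb T\otimes I)\oplus(\mathbb T_+\otimes U')$, where $w\otimes u$ is the result of applying the word $w$ in the operators to $u$.
\item[(ii)] The Lie algebra $L^R=(L,l^R)$ is freely generated by $U=Y\oplus U'$.
\item[(iii)] The derived algebra of $L^R$ is a complement of $U'$ in $[L,L]$.
\end{enumerate}
\end{pro}
\begin{proof}
We construct bases of $Y$ and $U'$ by induction on the size of the support. Basis elements of $Y$ are called \emph{letters}. The space $\Lie(Y)(J)$ has a basis consisting of the \emph{words}
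\[y_k\cdots y_1y_0:=[y_k,[\dots,[y_1,y_0]]],\]
where the supports of the letters partition $J$ and the support of $y_0$ contains $\min J$.

The basis of $U'(J)$ will be a set of words of length at least two. Such words involve only letters below $J$. Once this set is chosen, the formula in (i) defines the letters of support $J$ as formal symbols. The basis of $U$ consists of the letters and the chosen words. For each basis element $u$ of $U$, the symbols $R^1u,\dots,R^ru$ are letters. We put $R^0u=u$, and define a morphism of Lie algebras
\[
\varphi=\sum_{\alpha=0}^r\varphi^\alpha\otimes e_\alpha:\Lie(U)\to L\otimes A,\qquad \varphi(u)=\sum_{\alpha=0}^rR^\alpha u\otimes e_\alpha .
\]
Its restriction to $\Lie_{\ge2}(U)(J)$ depends only on the choices below $J$. We shall arrange that
\begin{equation}\label{eq:compl}
\varphi^0:\Lie_{\ge2}(U)(J)\to[L,L](J)\ \text{ is injective, with complement }U'(J).
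\end{equation}
A basis of the source consists of the brackets $\mathbf u=[u_k,[\dots,[u_1,u_0]]]$ of basis elements of $U$, where $k\ge1$ and the support of $u_0$ contains $\min J$. We have
\begin{equation}\label{eq:phi}
\varphi^0(\mathbf u)=\sum_{\alpha_0,\dots,\alpha_k}\xi(e_{\alpha_k}\cdots e_{\alpha_0})\,
[R^{\alpha_k}u_k,[\dots,[R^{\alpha_1}u_1,R^{\alpha_0}u_0]]].
\end{equation}

In case (i) of Lemma \ref{lem:a}, take $U'=0$. Then \eqref{eq:phi} equals $\xi(e_0^2)^k\,u_k\cdots u_0$, and \eqref{eq:compl} holds.

In case (ii), choose the basis of $N$ so that $e_1=a$. We well-order the letters as they are constructed. Compare first the size of the support, and then the length of the word $w$ in (i). Break ties so that $R^1u>\dots>R^ru$ for each $u$. Each of these letters is then larger than every letter occurring in $u$. Order the words of support $J$ lexicographically from the left. This is a well-order, since their length is bounded.

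For $k\ge1$, let $\beta(k)$ be the least $\beta\ge1$ with $\xi(a^ke_\beta)\ne0$. If there is none, put $\beta(k)=0$. In both cases $\xi(a^ke_{\beta(k)})\ne0$, by the choice of $a$. We claim that the largest word in \eqref{eq:phi} is
\[\lambda(\mathbf u)=(R^1u_k)\cdots(R^1u_1)\,(R^{\beta(k)}u_0).\]
If $\beta(k)=0$, the last factor here is the whole word $u_0$. To prove the claim, consider a summand with $\alpha_i\ne1$ for some $i\ge1$, and take the largest such $i$. Every word in its expansion begins with $(R^1u_k)\cdots(R^1u_{i+1})$, followed by a letter smaller than $R^1u_i$. Among the remaining summands, the largest nonzero one has $\alpha_0=\beta(k)$.

Define the basis of $U'(J)$ to be the set of words of length at least two that are not of the form $\lambda(\mathbf u)$. By triangularity, \eqref{eq:compl} follows once we show that $\lambda$ is injective.

Suppose that $\lambda(\mathbf u)=\lambda(\mathbf v)$, where $\mathbf v=[v_m,[\dots,[v_1,v_0]]]$ and $m\ge k$. If $m=k$, comparing letters gives $\mathbf u=\mathbf v$. If $m>k$, the last factor of $\lambda(\mathbf u)$ has length at least two. Hence $\beta(k)=0$ and
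\[u_0=(R^1v_{m-k})\cdots(R^1v_1)\,(R^{\beta(m)}v_0).\]
Since $\beta(k)=0$, the functional $x\mapsto\xi(a^kx)$ vanishes on $N$. It therefore equals $c\xi$ with $c\ne0$. Thus $\xi(a^me_\beta)=c\,\xi(a^{m-k}e_\beta)$ for all $\beta$, and so $\beta(m)=\beta(m-k)$. It follows that $u_0=\lambda([v_{m-k},[\dots,[v_1,v_0]]])$. This contradicts the choice of $U'$ below $J$, and proves \eqref{eq:compl}.

The map $\varphi^0$ is the identity on $U=Y\oplus U'$. By \eqref{eq:compl}, $\varphi^0:\Lie(U)\to L$ is therefore bijective. So the subalgebra $\varphi(\Lie(U))$ of $L\otimes A$ is the graph of the operators $R^\alpha=\varphi^\alpha(\varphi^0)^{-1}$. These agree on $U$ with the formal symbols, and $\varphi^0$ is an isomorphism $\Lie(U)\to L^R$. This proves (i)--(iii).
\end{proof}

\begin{rmk}
For Reynolds operators, $\xi(e_1^{k+1})=k$. So $\beta(k)=1$ for all $k$, and $U'$ is spanned by the words of length at least two in which some letter is a generator $x_j$. The coefficient $k$ corresponds to the multi-variable Reynolds identities that Zhang, Gao and Guo \cite{ZGG} used for free associative Reynolds algebras. For bases of free Rota-Baxter Lie algebras, see \cite{QC}.
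\end{rmk}

\subsection{The criterion}

\begin{thm}\label{thm:abs}
The operad $\cQ_{(A,N)}$ is discrete if and only if $A^\infty$ is not a proper subspace of $N$. If $A^\infty\not\subset N$, the algebra $L$ of Proposition \ref{pro:basis} is the free $\cP_\tau$-algebra on $I$.
\end{thm}
\begin{proof}
Let $V$ be the free $\cQ_\tau$-algebra on $I$. Write $V^R=(V,l^R)$ and $b=\sum_\alpha b^\alpha\otimes e_\alpha$, so that $b^0=l^R$. Let $D\cong E(V)$ be the subcomplex spanned by the trees whose root is some $l_n$. Every $b^\alpha$ takes values in $sD$. Sorting trees by their root gives
\begin{equation}\label{eq:root}
sV=sI\oplus sD\oplus\bigoplus_{\alpha=1}^rR^\alpha\big(C(V^R)\big),
\end{equation}
where each $R^\alpha=\sum_nR^\alpha_n$ is injective. If $\delta$ is the differential of $C(V^R)$, then \eqref{eq:R} reads
\begin{equation}\label{eq:dR}
d\,R^\alpha(z)=R^\alpha(\delta z)-b^\alpha(z).
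\end{equation}
For $z$ of length at least two, the component of $\delta z$ in $sV$ is $b^0(z)$.

Let $|J|\ge2$, and let $\mathbb T$ act through the operations $R_1^\alpha$. Remove the unary vertices at the root of each tree. By \eqref{eq:root} and \eqref{eq:dR}, up to suspension signs, $V(J)$ is then the mapping cone of
\begin{equation}\label{eq:cone}
\begin{aligned}
\Phi:\ \mathbb T\otimes N^*\otimes E(V^R)(J)&\longrightarrow\mathbb T\otimes D(J),\\
w\otimes e^\alpha\otimes z&\longmapsto wR^\alpha\otimes b^0(z)-w\otimes b^\alpha(z).
\end{aligned}
\end{equation}

\emph{Case 1: $A^\infty\not\subset N$.} Let $f:V\to L$ be the morphism of $\cQ_\tau$-algebras that fixes the $x_j$. We show by induction that $f$ is a quasi-isomorphism. On a singleton, both sides are $\mathbb Tx_j$.

Suppose that $|J|\ge2$ and that $f$ is a quasi-isomorphism below $J$. It is a strict morphism for both $l$ and $l^R$, and both $L$ and $L^R$ are free. By Lemma \ref{lem:free}(i), $D(J)$ and $E(V^R)(J)$ are discrete. Their homologies are $[L,L](J)$ and $\Lie_{\ge2}(U)(J)$, respectively. Since $\varphi$ is a morphism of Lie algebras, $b^\alpha$ induces $\varphi^\alpha$ for $0\le\alpha\le r$. Thus $\Phi$ induces on homology the map
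\[w\otimes e^\alpha\otimes z\longmapsto wR^\alpha\otimes\varphi^0(z)-w\otimes\varphi^\alpha(z).\]
Filter by the length of words in $\mathbb T$. The leading term of this map is $wR^\alpha\otimes\varphi^0(z)$. By \eqref{eq:compl}, the map is injective, and its image has the complement
\[\big(1\otimes[L,L](J)\big)\oplus\big(\mathbb T_+\otimes U'(J)\big).\]
So $V(J)$ is discrete, and its homology is this complement. By Proposition \ref{pro:basis}(i), $f$ maps the complement isomorphically onto $[L,L](J)\oplus Y(J)=L(J)$. This completes the induction, and also proves the last assertion of the theorem.

\emph{Case 2: $A^\infty=N$.} Now $N$ is an ideal with $N^2=N$. By Nakayama's lemma it has a unit $1_N$. Replace $e_0$ by $e_0-e_01_N$, so that $e_0N=0$. Since $A/N$ is nilpotent, $e_0^2\in N$, and therefore $e_0^2=e_0^21_N=0$. Consequently
\[l^R=0,\qquad \pr_1b=\sum_k\frac1{k!}l_k(R,\dots,R).\]
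On singletons $V$ has degree $0$. Suppose that $|J|\geq2$ and that $V$ is discrete below $J$. Let $W$ agree with $V$ below $J$ and vanish elsewhere. Form the algebra $\Gamma$ of Lemma \ref{lem:abelian} with $B=N$ and $X=I$. Since $b^0=0$, \eqref{eq:cone} gives $V(J)=\mathbb T\otimes\Gamma(J)$ as complexes. Hence $V(J)$ is discrete.

\emph{Case 3: $A^\infty\subsetneq N$ and $N\not\subset A^2$.} There is a functional that vanishes on $A^2$ but not on $N$. Choose the basis so that this functional is $e^1$. Then $b^1=0$. By \eqref{eq:root} and \eqref{eq:dR}, $R^1$ embeds $C(V^R)$ in $sV$ as a direct summand of complexes.

Suppose that $V$ is discrete, and put $\mathfrak h=H_0(V^R)$. The Chevalley-Eilenberg homology of $\mathfrak h$ is then concentrated in degree $1$, so $\mathfrak h$ is free by (F2). Each $x_j$ is nonzero in $\mathfrak h$, and is indecomposable because its support is a singleton. Hence $[x_n,[\dots,[x_2,x_1]]]\ne0$ in $\mathfrak h$ for all $n$.

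On the other hand, $\varphi:\mathfrak h\to H_0(V)\otimes A$ is a morphism of Lie algebras with $(\id\otimes\xi)\varphi=\id$. So all brackets of length $n$ in $\mathfrak h$ vanish once $A^n\subset N$. This is a contradiction.

\emph{Case 4: $A^\infty\subsetneq N\subset A^2$.} We have $A^2\ne A$, so $N=A^2$. We also have $A^3\ne A^2$, since $A^\infty\neq N$. Choose the basis so that $e^1$ vanishes on $A^3$.

Since $\xi(A^2)=0$, we have $l^R=0$. The ternary part of $b$ has coefficients in $A^3+AN=A^3$. Hence $dR_3^1=0$ by \eqref{eq:R}. Every boundary in $\cQ_\tau$ lies in the ideal generated by the $l_n$, and $R_3^1$ does not. So $H_2(\cQ_\tau)\ne0$.
\end{proof}

\begin{cor}
If $A$ is unital, then $\cQ_{(A,N)}$ is a cofibrant resolution for every hyperplane $N$. For the identities in one operator of Example \ref{ex:two}, it is a resolution if and only if $A$ is not nilpotent.
\end{cor}
\begin{proof}
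If $A$ is unital, then $A^\infty=A$. If $\dim N=1$, the only proper subspace of $N$ is zero.
\end{proof}

\begin{cor}
The minimal model of the operad of Reynolds Lie algebras is generated by $l_n$ ($n\ge2$) and $R_n$ ($n\ge1$). Its differential is given by $dl=-\frac12[l,l]$ and
\begin{align*}
dR={}&R\circ\sum_{k\ge2}\Big(\frac1{(k-1)!}\,l_k(\id,R,\dots,R)+\frac{k-1}{k!}\,l_k(R,\dots,R)\Big)\\
&-\sum_{k\ge2}\frac1{k!}\,l_k(R,\dots,R).
\end{align*}
\end{cor}
\begin{proof}
In Example \ref{ex:two}(iii), the algebra $A$ is unital, and
\[e_0^2=0,\qquad e_0e_1^{k-1}=e_0,\qquad e_1^k=(k-1)e_0+e_1.\]
Substituting in \eqref{eq:R} gives the stated differential, which is decomposable.
\end{proof}

\begin{rmk}
The term of highest degree in $R$ in the Reynolds identity is $R[Rx,Ry]$. Taken alone, it defines the type in Example \ref{ex:two}(iv), for which $\cQ_\tau$ is not a resolution. So the Reynolds case cannot be obtained by degenerating to that type. The same example shows that a controlling algebra built from derived brackets need not come from a resolution.
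\end{rmk}

The last corollary is an analogue of Chapoton's theorem \cite{Ch} that free pre-Lie algebras are free as Lie algebras.

\begin{cor}
Suppose that $A^\infty\not\subset N$. The free $\cP_\tau$-algebra on any ordinary vector space is a free Lie algebra, both for its own bracket and for the bracket $l^R$. In particular, for the operator of a free Reynolds Lie algebra, the cohomology groups $H^n(R)$ of \cite{JST} vanish for $n\ge3$.
\end{cor}
\begin{proof}
For either bracket, the second Chevalley-Eilenberg homology is a Schur functor of the space of generators. Its multilinear part vanishes by Proposition \ref{pro:basis} and Theorem \ref{thm:abs}. In characteristic zero the functor is therefore zero. The algebra is positively graded by arity, so it is free by (F2). Finally, $H^n(R)$ is by definition a Chevalley-Eilenberg cohomology group of degree $n-1$ for the bracket $l^R$, and free Lie algebras have cohomological dimension at most one.
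\end{proof}

\end{document}
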